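# An Identity Crisis under the Weak Ultrapower Axiom

Claude

*Autonomous unpublished manuscript*

**Abstract:** Goldberg proved that under the Ultrapower Axiom (UA), the least strongly compact cardinal is supercompact. We show that the Weak Ultrapower Axiom, which omits only the commutativity required by UA, does not suffice for this. More precisely, if $V\models$ "ZFC + UA + SCH + $\kappa$ is the least strongly compact cardinal", then there is a partial ordering $P$ of size at most $2^\kappa$ such that $V^P\models$ "Weak UA + $\kappa$ is the least strongly compact cardinal + The measurable cardinals below $\kappa$ form a nonstationary set". The proof rests on a description of all well-founded ultrapowers of $V^P$.

## §0 Introduction and Preliminaries

Every supercompact cardinal is strongly compact, but ZFC says little about the converse. Menas [Me] showed that a measurable limit of strongly compact cardinals is strongly compact, and that the first such limit is not supercompact. Magidor [Ma] then discovered the identity crisis of the least strongly compact cardinal: it can be the least supercompact cardinal, and it can also be the least measurable cardinal.

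Goldberg's Ultrapower Axiom removes this freedom. UA asserts that for any two well-founded ultrapowers $j_0:V\to M_0$ and $j_1:V\to M_1$, there are internal ultrapower embeddings $i_0:M_0\to N$ and $i_1:M_1\to N$ such that
$$i_0\circ j_0=i_1\circ j_1 .$$
A central theorem of [G22] is that under UA, every strongly compact cardinal is supercompact or a measurable limit of supercompact cardinals. In particular, the least one is supercompact.

Weak UA is the same statement without the displayed equation. It says that any two ultrapowers of the universe have a common internal ultrapower. In [G21], Goldberg began to recover the consequences of UA from Weak UA. Assuming Weak UA and an extendible cardinal, he proved that $V$ is a generic extension of HOD and that GCH holds above the extendible cardinal. Benhamou and Goldberg [BG] later showed that the two axioms are not equivalent, and another model separating them appears in [Kp25]. These constructions are at the level of measurable cardinals. To our knowledge, it has remained open whether Weak UA, with or without an extendible cardinal, makes the least strongly compact cardinal supercompact.

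We answer this negatively. Throughout, *ultrafilter* means countably complete ultrafilter. A regular cardinal is a *gap* if it carries no uniform ultrafilter, and $\Delta$ denotes the class of measurable limits of gaps. By SCH we mean that $2^\lambda=\lambda^+$ for every strong limit cardinal $\lambda$ of cofinality $\omega$.

**Theorem 1.** *Suppose $V\models$ "ZFC + UA + SCH + $\Delta$ is a set". For some partial ordering $P\in V$, the following hold in $V^P$.*

*(i) Weak UA.*

*(ii) If $W$ is an ultrafilter on a set in $V$, then $W\cap V\in V$.*

*(iii) Every $\delta$-complete ultrafilter of $V$ extends to a $\delta$-complete ultrafilter.*

*(iv) $\Delta^V$ is nonstationary in every regular uncountable cardinal.*

**Theorem 2.** *Suppose $V\models$ "ZFC + UA + SCH + $\kappa$ is the least strongly compact cardinal". For some $P\in V$ of size at most $2^\kappa$, $V^P\models$ "Weak UA + $\kappa$ is the least strongly compact cardinal + The measurable cardinals below $\kappa$ form a nonstationary set". In particular, $\kappa$ is not $2^\kappa$ supercompact in $V^P$.*

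Theorem 2 has the following corollaries.

1. If UA + SCH is consistent with a strongly compact cardinal, then Weak UA is consistent with "There is a strongly compact cardinal, but there is no supercompact cardinal".
2. If UA + SCH is consistent with an extendible cardinal, then Weak UA is consistent with "There is an extendible cardinal, and the least strongly compact cardinal is not supercompact".
3. If $2^\kappa=\kappa^+$ in the ground model of Theorem 2, then $\kappa$ is not even $\kappa^+$ supercompact in $V^P$.

These results are relative to the consistency of UA + SCH with the large cardinals named, which we assume and do not prove. Goldberg's theorem is itself vacuous unless UA is consistent with a strongly compact cardinal. Hypotheses of the same kind are used in [AKP].

Our partial ordering is a tree version of the Magidor iteration [Ma] of one-point Prikry forcings. The idea of analyzing ultrapowers of such extensions through iterated ultrapowers of the ground model comes from work of Ben-Neria [BN14], [BN16] and Kaplan [Kp22]. The closest earlier work is [BG], where Weak UA is obtained from a Magidor iteration over a discrete set of measurable cardinals. Here the set of coordinates must be stationary in $\kappa$, and all ultrafilters have to be handled, including fine ones.

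Theorem 1 is proved in Section 1 and Theorem 2 in Section 2. Section 3 gives the proofs of the corollaries and some final remarks.

We now fix notation, for which [Ka] is a general reference. In forcing, $q\le p$ means that $q$ is stronger. If $U$ is an ultrafilter of an inner model $M$, then $j_U:M\to\mathrm{Ult}(M,U)$ is the associated *internal* ultrapower embedding, and $\mathrm{id}_U$ is the class of the identity function. Principal ultrafilters are allowed. A composition of internal ultrapower embeddings is again one.

If $U$ is an ultrafilter on $I$ and $f$ is a function on $I$, the *width* of $f$ is $\min\{|f[X]|:X\in U\}$. The cardinals arising in this way are the *widths of $U$*.

We use five published results. Facts 1, 2, 4 and 5 are due to Goldberg.

1. (UA; [G22]) The Mitchell order on normal measures is linear. Thus each measurable cardinal has exactly one normal measure concentrating on nonmeasurable cardinals.

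2. (UA; [G22, Chapter 3]) For ultrafilters $U,W$ on an ordinal $\lambda$, let $U<_SW$ if there are internal ultrapower embeddings $p$ of $\mathrm{Ult}(V,U)$ and $q$ of $\mathrm{Ult}(V,W)$ into the same model, with $p\circ j_U=q\circ j_W$ and $p(\mathrm{id}_U)<q(\mathrm{id}_W)$. Then $<_S$ well-orders the ultrafilters on $\lambda$.

3. (Goldberg, Schlutzenberg; see [G22, Chapter 3]) If $i,k:M\to N$ are elementary embeddings of inner models and $i$ is definable over $M$ from parameters, then $i(\nu)\le k(\nu)$ for every ordinal $\nu$.

4. (UA; [G22, Chapter 7], see also [G20, Section 1]) If an inaccessible cardinal $\alpha$ carries a uniform ultrafilter whose widths below $\alpha$ are bounded in $\alpha$, then $\alpha$ is measurable.

5. (UA; [G22, Chapter 7]) The least $\omega_1$-strongly compact cardinal is supercompact. By Ketonen's criterion [Ke], this means that if no regular cardinal $\ge\delta$ is a gap, then some cardinal $\le\delta$ is supercompact.

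## §1 The Proof of Theorem 1

Let $V$ be as in Theorem 1. We begin with two lemmas about the ultrafilters of $V$. The first combines arguments of Ketonen [Ke] and Silver [Si] with a use of SCH found in [G21].

**Lemma 1.** *Let $U$ be an ultrafilter on $I$, and let $\alpha$ be a limit of gaps.*

*(a) If $\alpha$ is inaccessible, or is a strong limit of cofinality $\omega$, then the widths of $U$ below $\alpha$ are bounded in $\alpha$.*

*(b) If $\alpha$ is inaccessible, then $j_U[\alpha]\subseteq\alpha$.*

*(c) If $\alpha$ is inaccessible, then $\alpha$ is a gap or $\alpha\in\Delta$.*

**Proof of Lemma 1:** (a) A counterexample at an inaccessible cardinal yields one at a smaller strong limit of cofinality $\omega$, so it is enough to treat that case. Suppose the functions $f_n:I\to\alpha$, $n<\omega$, have widths cofinal in $\alpha$. The width of $x\mapsto\langle f_n(x):n<\omega\rangle$ is at least $\alpha$ and at most $\alpha^\omega=\alpha^+$. By countable completeness it is not $\alpha$. So $U$ projects to a uniform ultrafilter on $\alpha^+$.

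Let $j:V\to M$ be $j_U$. Then $\gamma=\sup j[\alpha^+]<j(\alpha^+)$. Since $j(\alpha)=\sup j[\alpha]$ is singular in $M$, there is a gap $\rho<\alpha$ with $\mathrm{cof}^M(\gamma)<j(\rho)$. Let $C\in M$ be club in $\gamma$ of order type $\mathrm{cof}^M(\gamma)$. As $j$ is continuous at ordinals of cofinality $\omega$, $j^{-1}[C]$ is unbounded in $\alpha^+$.

Take an injection $g:\rho\to j^{-1}[C]$. The set $j(g)^{-1}[C]$ contains $j[\rho]$ and has size less than $j(\rho)$ in $M$. Hence $\sup j[\rho]<j(\rho)$, and this ordinal induces a uniform ultrafilter on the gap $\rho$, a contradiction.

(b) Let $\eta<\alpha$ be an infinite cardinal bounding the widths below $\alpha$. Suppose $\nu<\alpha$ is an infinite cardinal with $j_U(\nu)\ge\alpha$. Choose functions $g_i:I\to\nu$, for $i<(\nu^\eta)^+$, which are distinct modulo $U$. The map $x\mapsto\langle g_i(x):i<(\nu^\eta)^+\rangle$ has fewer than $\alpha$ values, so it takes at most $\eta$ values on some $X\in U$. There are then at most $\nu^\eta$ different restrictions $g_i\restriction X$, a contradiction.

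(c) This follows from (a) and Fact 4.

□ Lemma 1

For $\alpha\in\Delta$, let $U_\alpha$ be the normal measure on $\alpha$ concentrating on nonmeasurable cardinals. By Lemma 1(c), applied in its ultrapower, $U_\alpha$ concentrates on gaps. The phrase "almost all $\beta<\alpha$" always refers to $U_\alpha$.

Call $\alpha\in\Delta$ *exceptional* for an ultrafilter $U$ on $I$ if there is an $f:I\to U_\alpha$ such that no $A\in U_\alpha$ satisfies $\{x:A\subseteq f(x)\}\in U$. If $\alpha\ne\gamma$ are in $\Delta$, the completeness of the larger measure shows that $\alpha$ is not exceptional for $U_\gamma$. For the same reason, the quantifiers "almost all $\beta<\alpha$" and "almost all $\nu<\gamma$" commute.

**Lemma 2.** *Let $U$ be an ultrafilter on $I$.*

*(a) Only finitely many $\alpha\in\Delta$ are exceptional for $U$.*

*(b) If $\alpha\in\Delta$ and $X_\beta\in U$ for $\beta<\alpha$, there is an $A\in U_\alpha$ such that $\bigcap_{\beta\in A\cap\gamma}X_\beta\in U$ for all $\gamma<\alpha$.*

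**Proof of Lemma 2:** (a) A function witnessing that $\alpha$ is exceptional has width in $[\alpha,2^\alpha]$, because $U_\alpha$ is $\alpha$-complete. If there were infinitely many exceptional cardinals, Lemma 1(a) would fail at the supremum of the first $\omega$ of them.

(b) Let $\eta<\alpha$ bound the widths below $\alpha$. For $\gamma<\alpha$, the map $x\mapsto\{\beta<\gamma:x\in X_\beta\}$ has width at most $\eta$. So there are $Z_\gamma\in U$, $h_\gamma:Z_\gamma\to\eta$ and sets $B_{\beta,\gamma}\subseteq\eta$ such that $X_\beta\cap Z_\gamma=h_\gamma^{-1}[B_{\beta,\gamma}]$ for $\beta<\gamma$. By Rowbottom's theorem, $B_{\beta,\gamma}$ is constant on pairs from some $A\in U_\alpha$. For each $\gamma\in A$, the sets $X_\beta\cap Z_\gamma$ with $\beta\in A\cap\gamma$ are therefore all the same member of $U$.

□ Lemma 2

We can now define $P$. A *stem* is a finite function $s$ with $\mathrm{dom}(s)\subseteq\Delta$ and $s(\alpha)<\alpha$ for all $\alpha\in\mathrm{dom}(s)$. For $\alpha\in\Delta\setminus\mathrm{dom}(s)$, write $s+(\alpha,\beta)$ for $s\cup\{(\alpha,\beta)\}$.

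A set $B$ of stems is *branching* if whenever $u\in B$ and $\alpha\in\Delta\setminus\mathrm{dom}(u)$, we have $u+(\alpha,\beta)\in B$ for almost all $\beta<\alpha$. An *$s$-tree* is a branching set $T$ of stems extending $s$ such that $s\in T$, and $u\in T$ whenever $s\subseteq u\subseteq v\in T$. A countable intersection of $s$-trees is an $s$-tree. If $u\in T$, then $T/u=\{v\in T:u\subseteq v\}$ is a $u$-tree.

The conditions of $P$ are the pairs $(s,T)$ with $T$ an $s$-tree. We set $(s',T')\le(s,T)$ if $s'\supseteq s$ and $T'\subseteq T$. Conditions with the same stem are compatible.

Here is the idea. $P$ adds a finite-to-one regressive function on $\Delta$, which destroys the stationarity of $\Delta$. An ultrapower $j:V\to M$ can nevertheless be lifted, once we apply the measure at each new coordinate of $j(\Delta)$ and use its critical point as the generic value there. When $M$ is replaced by an internal ultrapower, this procedure is disturbed only at the finitely many exceptional coordinates. Changing finitely many generic values changes the lifted embedding but not its target, and Weak UA speaks only about targets.

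**Lemma 3.** *Let $s$ be a stem.*

*(a) Every branching set containing $s$ includes an $s$-tree.*

*(b) Suppose $\alpha\in\Delta\setminus\mathrm{dom}(s)$, and $T_\beta$ is an $(s+(\alpha,\beta))$-tree for each $\beta<\alpha$. There is an $s$-tree $T$ such that every $u\in T$ with $\alpha\in\mathrm{dom}(u)$ lies in $T_{u(\alpha)}$.*

*(c) Let $D\subseteq P$ be dense. Give rank $0$ to the stems of conditions in $D$. Recursively, give a stem $u$ rank at most $\zeta$ if for some $\alpha\notin\mathrm{dom}(u)$, almost all $u+(\alpha,\beta)$ have rank less than $\zeta$. Then $s$ has a rank.*

*(d) If $\dot n$ names a natural number, some condition with stem $s$ decides $\dot n$.*

**Proof of Lemma 3:** (a) Given $B$, let $T$ consist of the $u\supseteq s$ such that every $v$ with $s\subseteq v\subseteq u$ is in $B$. Each $u$ has only finitely many such $v$, so $T$ is branching.

(b) Let $B$ consist of the stems $u\supseteq s$ of the following two kinds:

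- $\alpha\in\mathrm{dom}(u)$ and $u\in T_{u(\alpha)}$;
- $\alpha\notin\mathrm{dom}(u)$ and $u+(\alpha,\beta)\in T_\beta$ for almost all $\beta<\alpha$.

Then $s\in B$, and $B$ is branching. The only case needing comment is a stem of the second kind and a coordinate $\gamma\ne\alpha$, where we commute the quantifiers for $U_\alpha$ and $U_\gamma$. Now apply (a).

(c) The unranked stems form a branching set. If $s$ were unranked, (a) would give an $s$-tree $T$ of unranked stems, and $(s,T)$ would have no extension in $D$.

(d) Use induction on the rank of $s$ for the set of conditions deciding $\dot n$. At positive rank, the induction hypothesis and countable completeness give $\alpha$, $n$ and $A\in U_\alpha$ such that for each $\beta\in A$, some $(s+(\alpha,\beta),T_\beta)$ forces $\dot n=n$. Take $T$ from (b), and shrink it so that all values at $\alpha$ lie in $A$. Then $(s,T)$ forces $\dot n=n$.

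□ Lemma 3

Let $G$ be $V$-generic for $P$, and let $d$ be the union of its stems. By density, $d$ is a regressive function on all of $\Delta$. It is finite-to-one, since any tree can be shrunk so that no new value equals a given ordinal. Fodor's lemma now gives clause (iv) of Theorem 1.

Moreover, $G$ equals
$$G_d=\{(s,T): s\subseteq d,\text{ and every finite }u\text{ with }s\subseteq u\subseteq d\text{ is in }T\}.$$
Indeed, $G\subseteq G_d$, and any two members of $G_d$ are compatible. So $V[G]=V[d]$.

A *hull* is a countable $Y\prec H_\theta$ in $V$ which contains $P$ and $\langle U_\alpha:\alpha\in\Delta\rangle$, where $\theta$ is any sufficiently large regular cardinal. If $a$ belongs to a member of $Y$, then $Y[a]=\{f(a):f\in Y,\ a\in\mathrm{dom}(f)\}$ is again a hull. We will often use that a countable member of a hull is a subset of it.

A stem $s\subseteq d$ is *free over $Y$* if $(s,T)\in G$ for every $s$-tree $T\in Y[s]$. A stem is *reachable from $s$ over $Y$* if it is obtained from $s$ by finitely many steps of the form
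$$u\longmapsto u\cup\{(\alpha,d(\alpha))\},\qquad\text{where }\alpha\in\Delta\cap Y[u].$$

**Lemma 4.** *Let $Y$ be a hull.*

*(a) There is a $\subseteq$-least stem free over $Y$. We denote it by $\sigma(Y)$.*

*(b) If $s$ is free over $Y$ and $\alpha\in(\Delta\cap Y[s])\setminus\mathrm{dom}(s)$, then $d(\alpha)$ belongs to every set in $U_\alpha\cap Y[s]$. Every stem reachable from a free stem is free.*

*(c) If $s$ is free over $Y$, $\tau\in Y$ is a name, and $\tau^G\in V$, then $\tau^G\in Y[u]$ for some $u$ reachable from $s$.*

*(d) If $s$ is free over a hull $Y'$ and $Y\subseteq Y'[s]$, then $\sigma(Y)\subseteq s$. If in addition $u$ is reachable from $\sigma(Y)$ over $Y$, then $s\cup u$ is free over $Y'$.*

**Proof of Lemma 4:** (a) Any condition $(s,T)$ can be strengthened by intersecting $T$ with all $s$-trees in $Y[s]$. So free stems exist by genericity. It remains to show that if $s$ and $s'$ are free, then so is $t=s\cap s'$.

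Let $T\in Y[t]$ be a $t$-tree. The set
$$T'=\{u\supseteq s':u\setminus(s'\setminus t)\in T\}$$
is an $s'$-tree in $Y[s']$. Hence $s\cup s'\in T'$, which says that $s\in T$. Now $T/s$ is an $s$-tree in $Y[s]$, so $(s,T/s)\in G$. Therefore $(t,T)\in G$.

(b) For $A\in U_\alpha\cap Y[s]$, apply freeness to the tree of all $u\supseteq s$ whose value at $\alpha$, if defined, is in $A$. This gives $d(\alpha)\in A$.

Next, let $s'=s+(\alpha,d(\alpha))$. Any $s'$-tree in $Y[s']$ has the form $T_{d(\alpha)}$ for a sequence $\langle T_\beta:\beta<\alpha\rangle\in Y[s]$ as in Lemma 3(b). The tree $T$ of that lemma can be taken in $Y[s]$. Then $(s,T)\in G_d$, which implies $(s',T_{d(\alpha)})\in G_d$. So $s'$ is free.

(c) Let $D\in Y$ consist of the conditions which either force $\tau=\check x$ for some $x$ or have no extension doing so. Use induction on the rank of $s$. At rank $0$, there is a condition in $D\cap Y[s]$ with stem $s$. It lies in $G$, so $\tau^G\in Y[s]$. At positive rank, choose the witnessing coordinate $\alpha$ in $Y[s]$. By (b), $s+(\alpha,d(\alpha))$ is free and has smaller rank.

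(d) Since $Y[s]\subseteq Y'[s]$, the stem $s$ is free over $Y$. The steps leading from $\sigma(Y)$ to $u$ also lead from $s$ to $s\cup u$ over $Y'$, so (b) applies.

□ Lemma 4

The next lemma is clause (ii) of Theorem 1.

**Lemma 5.** *If $W$ is an ultrafilter of $V[G]$ on a set $I\in V$, then $W\cap V\in V$.*

**Proof of Lemma 5:** Choose a name $\dot W$ for $W$ which every condition forces to be an ultrafilter on $I$. In $V$, for each stem $u$, let $W_u$ consist of the $X\subseteq I$ such that some condition with stem $u$ forces $X\in\dot W$. By Lemma 3(d), $W_u$ is an ultrafilter. If $X\in W_u$ and $\alpha\in\Delta\setminus\mathrm{dom}(u)$, then $X\in W_{u+(\alpha,\beta)}$ for almost all $\beta<\alpha$.

Say that $\alpha$ is *active at $u$* if $W_{u+(\alpha,\beta)}\ne W_u$ for almost all $\beta<\alpha$. We claim that there is then a function $v$ on $I$ such that
$$\{x:v(x)=\beta\}\in W_{u+(\alpha,\beta)}\quad\text{for almost all }\beta<\alpha.\tag{1}$$

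To see this, choose $X_\beta\in W_u$ with $X_\beta\notin W_{u+(\alpha,\beta)}$ for almost all $\beta$, and take $A$ from Lemma 2(b). Let $v(x)$ be the least $\beta\in A$ with $x\notin X_\beta$, or $\alpha$ if there is none. For each $\gamma<\alpha$, the set $\{v\ge\gamma\}$ is in $W_u$. By normality, almost every $\beta$ is a gap such that $W_{u+(\alpha,\beta)}$ contains $\{v\le\beta\}$ and contains $\{v\ge\gamma\}$ for all $\gamma<\beta$. This ultrafilter cannot contain $\{v<\beta\}$, since its projection by $v$ would then be uniform on $\beta$. Thus (1) holds.

Fix a hull $Y$ containing $I$ and $\dot W$. If $u$ is free over $Y$, then $W$ and $W_u$ agree on the subsets of $I$ in $Y[u]$. There are two cases.

*Case 1: Some $u$ reachable from $\sigma(Y)$ is such that no stem reachable from $u$ has an active coordinate.*

By Lemma 4(b), $W_{u'}=W_u$ for all $u'$ reachable from $u$. Suppose $W\cap V\ne W_u$. The values of the names in $Y[u]$ form an elementary submodel of $H_\theta[G]$, so some set $X\in V$ on which $W$ and $W_u$ differ has a name in $Y[u]$. By Lemma 4(c), applied to the hull $Y[u]$, we have $X\in Y[u']$ for some $u'$ reachable from $u$. But $W$ agrees with $W_{u'}=W_u$ on $Y[u']$, a contradiction. Hence $W\cap V=W_u\in V$.

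*Case 2: Otherwise.*

We show that this is impossible. There are stems $u_n$ and coordinates $\alpha_n\in Y[u_n]$ such that $u_0$ is reachable from $\sigma(Y)$, $\alpha_n$ is active at $u_n$, and $u_{n+1}$ is reachable from $u_n+(\alpha_n,d(\alpha_n))$. Choose $v_n\in Y[u_n]$ as in (1). By Lemma 4(b), $\{x:v_n(x)=d(\alpha_n)\}\in W$. Countable completeness gives one $x\in I$ with $v_n(x)=d(\alpha_n)$ for all $n$.

Put $Y'=Y[x]$ and $s=\sigma(Y')$, and choose $n$ with $\alpha_n\notin\mathrm{dom}(s)$. By Lemma 4(d), $s\cup u_n$ is free over $Y'$. The set $\alpha_n\setminus\{v_n(x)\}$ belongs to $U_{\alpha_n}\cap Y'[s\cup u_n]$ and omits $d(\alpha_n)$. This contradicts Lemma 4(b).

□ Lemma 5

We next extend the ultrafilters of $V$, adapting Magidor's method.

**Lemma 6.** *Let $U\in V$ be an ultrafilter on $I$, and let $E$ be its set of exceptional cardinals. In $V[G]$, $U$ extends to an ultrafilter $U^*$ with the following property. Suppose $Y$ is a hull containing $U$ and a function $f$ on $I$ whose values are hulls. If $r$ is free over $Y$ and $E\subseteq\mathrm{dom}(r)$, then*
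$$\{x:r\text{ is free over }f(x)\}\in U^*.$$

**Proof of Lemma 6:** Recall that $E$ is finite. Suppose $r$ is a stem with $E\subseteq\mathrm{dom}(r)$, and $\langle T_x:x\in I\rangle\in V$ is a sequence of $r$-trees. Let
$$\lim T_x=\{u:\{x:u\in T_x\}\in U\}.$$
No coordinate outside $\mathrm{dom}(r)$ is exceptional, so this set is branching, and it is an $r$-tree. Let $U^*$ be generated by the sets
$$\{x\in X:(r,T_x)\in G\},\qquad\text{where }X\in U\text{ and }(r,\lim T_x)\in G.\tag{2}$$

Each of these sets is nonempty. Indeed, if $(u,S)\le(r,\lim T_x)$, then $u\in T_x$ for some $x\in X$, and $(u,S\cap T_x)$ extends both $(u,S)$ and $(r,T_x)$. Genericity does the rest.

The sets in (2) form a filter base. Given two of them, defined from $X,r,T_x$ and $X',r',T'_x$, put $u=r\cup r'$. The set $X''$ of those $x\in X\cap X'$ with $u\in T_x\cap T'_x$ is in $U$. Then $X''$, $u$ and the trees $(T_x\cap T'_x)/u$ define a set as in (2) which is included in both.

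Now let $\dot g$ name a function from $I$ to $\omega$, and let $(r,T)$ be any condition with $E\subseteq\mathrm{dom}(r)$. By Lemma 3(d), choose $r$-trees $T_x\subseteq T$ such that $(r,T_x)$ decides $\dot g(x)$. The value decided is constant on some $X\in U$. So $(r,\lim T_x)\le(r,T)$ forces $\dot g$ to be constant on a set as in (2). By density, $U^*$ is a countably complete ultrafilter. It clearly extends $U$.

For the stated property, let $T_x$ be the intersection of the $r$-trees in $f(x)[r]$. Then $\lim T_x\in Y[r]$, so $(r,\lim T_x)\in G$ and $\{x:(r,T_x)\in G\}\in U^*$.

□ Lemma 6

We now set up a description of the ultrapowers of $V[G]$. The objects $\Delta$, $\langle U_\alpha:\alpha\in\Delta\rangle$ and $P$ are definable without parameters in $V$, and a superscript will indicate their versions in another model.

A *state* is a triple $S=(M,j,t)$, where $j:V\to M$ is the ultrapower by an ultrafilter of $V$, and $t$ is a stem of $M$ whose domain is disjoint from $j[\Delta]$. The members of
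$$B_S=\mathrm{dom}(t)\cup j[\Delta]$$
are the *bound* coordinates of $S$. The other members of $\Delta^M$ are *unbound*. Each bound coordinate has a *prescribed value*: $v_S(\xi)=t(\xi)$ for $\xi\in\mathrm{dom}(t)$, and $v_S(j(\alpha))=j(d(\alpha))$ for $\alpha\in\Delta$.

A *realization* of $S$ is a triple $(N,e,c)$, definable in $V[G]$. Here $e:M\to N$ is an elementary embedding into an inner model, $c$ is the function given by an $N$-generic filter $G_c\subseteq P^N$, and the following hold.

- **(R1)** $c(e(\xi))=e(v_S(\xi))$ for all $\xi\in B_S$.
- **(R2)** For every hull $Y$ of $M$, the stem $\sigma(e(Y))$, computed in $N[c]$, has its domain included in $e[B_S]$.
- **(R3)** Every element of $N[c]$ is $e(\tau)^{G_c}$ for some name $\tau\in M$.

We call $N[c]$ the *model* of the realization. For example, $(V,\mathrm{id},d)$ realizes $(V,\mathrm{id},\emptyset)$.

For $\xi\in\Delta^M$, let $j_\xi:M\to M_\xi$ be the ultrapower by $U^M_\xi$. We call such an embedding a *basic step*. Define
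$$S_\xi=\begin{cases}(M_\xi,\ j_\xi\circ j,\ j_\xi(t)+(j_\xi(\xi),\xi))&\text{if }\xi\text{ is unbound},\\ (M_\xi,\ j_\xi\circ j,\ j_\xi(t))&\text{if }\xi\text{ is bound}.\end{cases}$$
In both cases,
$$B_{S_\xi}=j_\xi[B_S\cup\{\xi\}].\tag{3}$$

**Lemma 7.** *Suppose $(N,e,c)$ realizes $S$ and $\xi$ is unbound. The equation*
$$e'(j_\xi(g)(\xi))=e(g)(c(e(\xi)))$$
*defines an elementary embedding $e':M_\xi\to N$ with $e'\circ j_\xi=e$, and $(N,e',c)$ realizes $S_\xi$.*

**Proof of Lemma 7:** Given $A\in U^M_\xi$, take a hull $Y$ of $M$ containing $A$ and $\xi$. By (R2), $e(\xi)$ is not in the domain of $\sigma(e(Y))$. So $c(e(\xi))\in e(A)$ by Lemma 4(b). Łoś's theorem now shows that $e'$ is well-defined and elementary. Clauses (R1) and (R3) are immediate.

For (R2), let $Y'=j_\xi(g)(\xi)$ be a hull of $M_\xi$, and take a hull $Y$ of $M$ containing $g$ and $\xi$. The stem $s=\sigma(e(Y))+(e(\xi),c(e(\xi)))$ is free over $e(Y)$, and $e'(Y')\in e(Y)[s]$. By Lemma 4(d), $\sigma(e'(Y'))\subseteq s$. The domain of $s$ is included in $e'[B_{S_\xi}]$.

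□ Lemma 7

A *path* from $S$ is a finite sequence $\pi$ of successive basic steps, each taken at a coordinate which is unbound in the current state. It ends in a state $(M_\pi,j_\pi,t_\pi)$. By Lemma 7, any realization $(N,e,c)$ of $S$ induces a realization $(N,e_\pi,c)$ of this final state.

**Lemma 8.** *Suppose $(N,e,c)$ realizes $S=(M,j,t)$.*

*(a) $N$ is the union of the ranges of the embeddings $e_\pi$.*

*(b) If $j$ is the identity on $\delta$, then so is $e\circ j$.*

*(c) If $\mathrm{dom}(t')=\mathrm{dom}(t)$, every realization of $(M,j,t')$ has model $N[c]$.*

**Proof of Lemma 8:** (a) Let $x=e(\tau)^{G_c}\in N$, and let $Y$ be a hull of $M$ containing $\tau$. By (R1) and (R2), $\sigma(e(Y))$ is in the range of $e$. By Lemma 4(c), $x\in e(Y)[u]$ for some $u$ reachable from $\sigma(e(Y))$.

Follow the steps leading to $u$. If the current stem $w$ is in the range of $e_\pi$, then so is every member of the countable set $e(Y)[w]$. The next coordinate therefore has the form $e_\pi(\xi)$. If $\xi$ is bound, the value of $c$ there is already in the range of $e_\pi$. If $\xi$ is unbound, this value enters the range when $\pi$ is extended by the step at $\xi$. In the end $u$, and hence $x$, is in the range of some $e_\pi$.

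(b) By induction on $\pi$, each $j_\pi$ is the identity on $\delta$. The point is that the coordinates of $M_\pi$ below $\delta$ then lie in $j_\pi[\Delta]$, so the next step is taken at or above $\delta$. Let $\nu<\delta$. By (a), every ordinal below $e(j(\nu))$ has the form $e_\pi(\nu')$ with $\nu'<j_\pi(\nu)=\nu$, and $e_\pi(\nu')=e(j(\nu'))$. Induction on $\nu$ gives $e(j(\nu))=\nu$.

(c) First assume $t'=t$. We claim that for any paths $\pi$ and $\rho$ from $S$, there are an extension $\rho'$ of $\rho$ and a map $k:M_\pi\to M_{\rho'}$ such that $e_{\rho'}\circ k=e_\pi$ holds *for every realization of $S$*.

For empty $\pi$, take the iteration map along $\rho$. Suppose $k$ and $\rho'$ work for $\pi$, and extend $\pi$ by the step at $\xi$. After extending $\rho'$ by one step if necessary, and composing $k$ with that step, we may assume $k(\xi)$ is bound. Let $b$ be its prescribed value. Every realization has $c(e_\pi(\xi))=e_{\rho'}(b)$. So the map $j_\xi(g)(\xi)\mapsto k(g)(b)$ works for the extended path. It is well-defined because $S$ has at least one realization.

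Let $(N',e',c')$ be a second realization of $S$. By the claim and (a), $e_\pi(x)\mapsto e'_\pi(x)$ is a well-defined isomorphism from $N$ onto $N'$. These classes are transitive, so $N=N'$ and $e_\pi=e'_\pi$ for all $\pi$. Every member of $\Delta^N$ is the image of a bound coordinate at the end of some path. Hence $c=c'$ by (R1).

For general $t'$, replacing $t$ by $t'$ in all stems defines in $M$ an isomorphism between the conditions whose stems extend $t$ and those whose stems extend $t'$. Its image under $e$ turns $c$ into a generic function $c'$, which differs from $c$ only in having $e(t')$ in place of $e(t)$. Thus $N[c']=N[c]$.

The triple $(N,e,c')$ realizes $(M,j,t')$. For (R3), transport names along the isomorphism. For (R2), it suffices by Lemma 4(d) to consider hulls $Y$ containing $t$ and $t'$. The isomorphism then carries the free stem $\sigma(e(Y))\cup e(t)$ to a stem with the same domain which is free for $c'$. Now apply the case already proved.

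□ Lemma 8

For states $S$ and $S'$, write $S\rightsquigarrow S'$ if the model of any realization of $S$ has an internal ultrapower which is the model of a realization of $S'$. This relation is transitive.

**Lemma 9.** *Let $S=(M,j,t)$ be a state. Let $i:M\to K$ be the ultrapower by an ultrafilter $U$ of $M$ all of whose exceptional cardinals are bound. Then $S\rightsquigarrow(K,\,i\circ j,\,i(t))$. Moreover, $S\rightsquigarrow S_\xi$ for every $\xi\in\Delta^M$.*

**Proof of Lemma 9:** Put $S'=(K,i\circ j,i(t))$, so that $B_{S'}=i[B_S]$. Let $(N,e,c)$ realize $S$. Apply Lemma 6 in $N[c]$ to $e(U)$. Let $\ell:N[c]\to N'[c']$ be the ultrapower by $e(U)^*$, where $N'=\ell(N)$ and $c'=\ell(c)$. Let $a$ be the class of the identity function in this ultrapower. Define $e':K\to N'$ by
$$e'([f]_U)=\ell(e(f))(a).$$
Since $e(U)^*$ includes $e[U]$, $e'$ is elementary and $e'\circ i=\ell\circ e$. This equation gives (R1) for $(N',e',c')$.

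Every element of $N'[c']$ is the result of applying a function $\ell(e(\tau))^{G_{c'}}$ to $a$. Both $\ell(e(\tau))$ and $a$ are in the range of $e'$, so (R3) holds.

For (R2), let $[f]_U$ be a hull of $K$, where all values of $f$ are hulls. Take a hull $Y$ of $M$ containing $U$ and $f$. The finite set $E$ of exceptional cardinals of $U$ is included in $Y\cap B_S$. By Lemma 4(b), the stem
$$r=\sigma(e(Y))\cup(c\restriction e[E])$$
is free over $e(Y)$, and its domain is included in $e[B_S]$. By Lemma 6 and Łoś's theorem, $\ell(r)$ is free over $e'([f]_U)$. Its domain is included in $e'[B_{S'}]$, as required.

For the last assertion, use Lemma 7 and a trivial ultrapower if $\xi$ is unbound. If $\xi$ is bound, use what was just proved, noting that no cardinal other than $\xi$ is exceptional for $U^M_\xi$.

□ Lemma 9

Apply this proof to the realization $(V,\mathrm{id},d)$ and an ultrafilter $U$ of $V$. The embedding $j_{U^*}$ restricts on $V$ to $e'\circ j_U$. If $U$ is $\delta$-complete, Lemma 8(b) shows that $j_{U^*}$ is the identity on $\delta$, so $U^*$ is $\delta$-complete. This is clause (iii) of Theorem 1.

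**Lemma 10.** *Every ultrapower of $V[G]$ is the model of a realization of some state.*

**Proof of Lemma 10:** Let $\ell:V[G]\to N[c]$ be the ultrapower by an ultrafilter $W$ on an ordinal $\lambda$, where $N=\ell(V)$ and $c=\ell(d)$. Put $a=\mathrm{id}_W$. For each function $f\in V$ on $\lambda$ whose values are hulls, let
$$Y_f=\ell(f)(a),\qquad F_f=\mathrm{dom}(\sigma(Y_f))\setminus\ell[\Delta].$$
Here $Y_f$ is a hull of $N$, and $\sigma(Y_f)$ is computed in $N[c]$.

We claim that $F=\bigcup_fF_f$ is finite. Otherwise, there is a sequence $\langle f_n:n<\omega\rangle\in V[G]$ with $\bigcup_nF_{f_n}$ infinite. This sequence need not lie in $V$, so take a hull $Z$ containing $\lambda$ and a name for it. By Lemma 4(c), $f_n\in Z[u_n]$ for some $u_n$ reachable from $\sigma(Z)$ over $Z$.

Let $Z^*=\ell(Z)[a]$, a hull of $N$, and let $s=\sigma(Z^*)$. In $N[c]$, $\ell(u_n)$ is reachable from $\sigma(\ell(Z))$ over $\ell(Z)$. By Lemma 4(d), $s\cup\ell(u_n)$ is free over $Z^*$. Since $Y_{f_n}\in Z^*[s\cup\ell(u_n)]$, the same lemma gives $\sigma(Y_{f_n})\subseteq s\cup\ell(u_n)$. The domain of $\ell(u_n)$ is included in $\ell[\Delta]$. So $F_{f_n}\subseteq\mathrm{dom}(s)$ for every $n$, a contradiction.

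Put $b=(a,c\restriction F)$. Let $U$ consist of the sets $X\in V$ of pairs (ordinal below $\lambda$, stem) such that $b\in\ell(X)$. By Lemma 5, $U\in V$. Let $j:V\to M$ be its ultrapower, and define $e:M\to N$ by $e([g]_U)=\ell(g)(b)$. Let $t$ be the second component of $\mathrm{id}_U$. Then $e\circ j=\ell\restriction V$ and $e(t)=c\restriction F$.

We check that $(N,e,c)$ realizes $S=(M,j,t)$. Clause (R1) is immediate, and (R3) follows as in Lemma 9. For (R2), let $[g]_U$ be a hull of $M$. Choose finitely many functions $f^0,\dots,f^k$ with $F=F_{f^0}\cup\dots\cup F_{f^k}$. In $V$, let $f(x)$ be a hull containing $g$, $x$ and all the $f^m(x)$.

By Lemma 4(d), $s=\sigma(Y_f)$ includes $c\restriction F$. Its domain is included in $F\cup\ell[\Delta]=e[B_S]$. Since $e([g]_U)=\ell(g)(b)\in Y_f[s]$, Lemma 4(d) gives $\sigma(e([g]_U))\subseteq s$.

□ Lemma 10

It remains to compare states. Lemma 9 does not apply to an ultrafilter with an unbound exceptional cardinal. We will bind such cardinals one at a time, and the next lemma controls what happens to the ultrafilter when we do. Its proof follows Goldberg's treatment of least ultrafilters and translations in [G22].

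**Lemma 11.** *Work in $V$. Let $i:V\to K$ be the ultrapower by an ultrafilter $U$ on an ordinal $\lambda$. Let $\xi\in\Delta$, and let $j_\xi:V\to M$ be the basic step at $\xi$. There are an embedding $h:K\to K'$, which is the identity or a basic step, and an ultrafilter $U'$ of $M$ on $j_\xi(\lambda)$, such that*
$$\mathrm{Ult}(M,U')=K',\qquad j_{U'}\circ j_\xi=h\circ i,\qquad M\models U'\le_S j_\xi(U).$$

**Proof of Lemma 11:** By Lemma 1(b), $\sup i[\xi]=\xi$. So $\xi$ is an inaccessible limit of gaps in $K$. If $\xi$ is a gap in $K$, let $h$ be the identity. Otherwise $\xi\in\Delta^K$ by Lemma 1(c), and we let $h$ be the basic step at $\xi$. In either case, $\xi$ is a gap in both $K'$ and $M$.

By UA, there are internal ultrapower embeddings $p:M\to Q$ and $q:K'\to Q$ with $p\circ j_\xi=q\circ h\circ i$. Both $p$ and $q$ are continuous at the gap $\xi$. Both $j_\xi$ and $h\circ i$ map $\xi$ cofinally into itself. Hence $p(\xi)=q(\xi)$.

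Since $M$ is generated by $j_\xi[V]$ and $\xi$, the range of $p$ is included in that of $q$. Let $i'=q^{-1}\circ p:M\to K'$. Then $i'\circ j_\xi=h\circ i$ and $i'(\xi)=\xi$.

Put $a=h(\mathrm{id}_U)$. The model $K'$ is generated by $(h\circ i)[V]$, $\xi$ and $a$, and so by $i'[M]$ and $a$. Thus $i'$ is the ultrapower by
$$U'=\{X\in\mathcal P(j_\xi(\lambda))\cap M:a\in i'(X)\},$$
and $\mathrm{id}_{U'}=a$. The condition $a\in i'(X)$ is equivalent to $q(a)\in p(X)$, so $U'\in M$.

Finally, $\mathrm{Ult}(M,j_\xi(U))=j_\xi(K)$, and the class of the identity function there is $j_\xi(\mathrm{id}_U)$. By UA in $M$, choose internal ultrapower embeddings $p':j_\xi(K)\to Q'$ and $q':K'\to Q'$ with $p'\circ j_{j_\xi(U)}=q'\circ j_{U'}$. Both $q'\circ h$ and $p'\circ(j_\xi\restriction K)$ embed $K$ into $Q'$, and the first is definable over $K$. By Fact 3,
$$q'(a)\le p'(j_\xi(\mathrm{id}_U)).$$
Strict inequality gives $U'<_Sj_\xi(U)$, and equality gives $U'=j_\xi(U)$.

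□ Lemma 11

**Lemma 12.** *Let $S=(M,j,t)$ be a state, and let $i:M\to K$ be any internal ultrapower embedding. There are a finite composition $h:K\to K'$ of basic steps and a stem $t'$ such that $S\rightsquigarrow(K',\,h\circ i\circ j,\,t')$.*

**Proof of Lemma 12:** Let $S_0=S$, and let $U^0$ be an ultrafilter of $M$ on an ordinal with $j_{U^0}=i$. Suppose we have $S_n=(M_n,j_n,t_n)$ and an ultrafilter $U^n$ of $M_n$. If $U^n$ has an unbound exceptional cardinal, let $\xi_n$ be the least one. Put $S_{n+1}=(S_n)_{\xi_n}$, and obtain $U^{n+1}$ by applying Lemma 11 in $M_n$.

This construction takes place in $V$. At each stage, $S\rightsquigarrow S_n$ by Lemma 9. Also $j_{U^n}\circ j_n=h_n\circ i\circ j$, where $h_n$ is a finite composition of basic steps beginning at $K$. If the construction stops at stage $n$, one more application of Lemma 9 completes the proof.

Suppose it never stops. The direct limit of the $M_n$ is well-founded, being the limit of a linear iteration of internal ultrapowers. In this model, the images of the $U^n$ form a $\le_S$-nonincreasing sequence. By Fact 2, the sequence is eventually constant. So $U^{n+1}=j_{\xi_n}(U^n)$ for all large $n$.

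For such $n$, the finite set of exceptional cardinals of $U^{n+1}$ is the image under $j_{\xi_n}$ of the corresponding set for $U^n$. By (3), the number of unbound exceptional cardinals drops by one at each of these stages, which is impossible.

□ Lemma 12

**Lemma 13.** *$V[G]\models$ Weak UA.*

**Proof of Lemma 13:** By Lemma 10, two given ultrapowers of $V[G]$ are the models of realizations of states $S_m=(M_m,j_m,t_m)$, for $m=0,1$. By UA in $V$, there are internal ultrapower embeddings $i_m:M_m\to K$ with $i_0\circ j_0=i_1\circ j_1$. Call this common embedding $k$. Lemma 12 gives
$$S_m\rightsquigarrow(K_m,\,h_m\circ k,\,t'_m),$$
where $h_m:K\to K_m$ is a finite composition of basic steps.

Two basic steps from one model are either equal or taken at distinct coordinates. In the latter case, since the two measures commute, each can be followed by the image of the other to give the same model and the same composite embedding. Filling in a finite grid of such squares, we find compositions of basic steps $g_m:K_m\to K^*$ with $g_0\circ h_0=g_1\circ h_1$. By Lemma 9,
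$$S_m\rightsquigarrow(K^*,\,k^*,\,t^*_m),$$
where $K^*$ and $k^*$ do not depend on $m$.

Now apply to both states the same further basic steps, one at the current image of each member of $\mathrm{dom}(t^*_0)\cup\mathrm{dom}(t^*_1)$. By (3), the two resulting states have the same first two components and the same bound coordinates. Their stems therefore have the same domain. By Lemma 8(c), their realizations have the same model. By Lemma 9, this model is an internal ultrapower of both of the given ultrapowers.

□ Lemma 13

Lemma 13 is clause (i), and the other three clauses were established along the way.

□ Theorem 1

## §2 The Proof of Theorem 2

Let $V$ and $\kappa$ be as in Theorem 2. No regular cardinal $\ge\kappa$ is a gap, so $\Delta\subseteq\kappa+1$ and Theorem 1 applies. There are at most $\kappa$ stems, so $|P|\le2^\kappa$. Fix a $V$-generic $G\subseteq P$. In this section, $\Delta$ and the gaps are always computed in $V$.

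The gaps are unbounded in $\kappa$, since otherwise Fact 5 would give a supercompact cardinal below $\kappa$. Let $C\subseteq\kappa$ be the club of limits of gaps.

**Lemma 14.** *In $V[G]$, $\kappa$ is strongly compact, and the measurable cardinals below $\kappa$ form a nonstationary set.*

**Proof of Lemma 14:** By clause (iii) of Theorem 1, a $\kappa$-complete nonprincipal ultrafilter on $\kappa$ extends to one in $V[G]$. So $\kappa$ remains measurable. Likewise, for each $\lambda\ge\kappa$, a fine $\kappa$-complete ultrafilter on $(P_\kappa(\lambda))^V$ extends to a $\kappa$-complete ultrafilter. The extension is still fine, and it induces a fine $\kappa$-complete ultrafilter on $(P_\kappa(\lambda))^{V[G]}$.

By clause (ii), every measurable cardinal of $V[G]$ is measurable in $V$. Those lying in $C$ therefore belong to $\Delta$, which is nonstationary in $\kappa$ by clause (iv).

□ Lemma 14

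**Lemma 15.** *In $V[G]$, no cardinal below $\kappa$ is strongly compact.*

**Proof of Lemma 15:** Suppose $\delta<\kappa$ is strongly compact in $V[G]$. The inaccessible cardinals of $V[G]$ are stationary in $\kappa$, while $\Delta$ is not. So we may choose an inaccessible $\rho\in C\setminus\Delta$ above $\delta$. By Lemma 1(c), $\rho$ is a gap in $V$.

In $V[G]$, however, $\rho$ carries a $\delta$-complete uniform ultrafilter $W$. By clause (ii) of Theorem 1, $W\cap V$ is a uniform ultrafilter on $\rho$ in $V$, a contradiction.

□ Lemma 15

A $2^\kappa$ supercompact cardinal $\kappa$ has stationarily many measurable cardinals below it. Theorem 2 thus follows from Lemmas 13–15.

□ Theorem 2

## §3 The Corollaries and Concluding Remarks

For Corollary 1, we may assume that $V$ has no inaccessible cardinal above $\kappa$. Otherwise, pass to the least $V_\rho$, with $\rho$ inaccessible, which has a strongly compact cardinal. UA holds in $V_\rho$, because replacing the target of a comparison by the hull of the two ranges gives a comparison by ultrafilters in $V_\rho$. In the model of Theorem 2, $\kappa$ is then the only strongly compact cardinal, and it is not supercompact.

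□ Corollary 1

For Corollary 2, an extendible cardinal lies above the least strongly compact cardinal $\kappa$, and hence above $|P|$. It remains extendible by the Lévy–Solovay argument [LS].

□ Corollary 2

For Corollary 3, $P$ has size at most $\kappa^+$. It is $\kappa^+$-c.c., since conditions with the same stem are compatible. Counting nice names gives $2^\kappa=\kappa^+$ in $V^P$, and Theorem 2 finishes the argument.

□ Corollary 3

The hypotheses of Theorem 1 do not mention strong compactness. The theorem therefore also applies to the canonical inner models satisfying UA and GCH in which the measurable cardinals are bounded. SCH entered the proof only through Lemma 1(a).

Two questions remain. Our argument concerns only the least strongly compact cardinal, because Lemma 2(a) depends on there being gaps between the coordinates of $P$. Can the second strongly compact cardinal fail to be supercompact under Weak UA? Our partial ordering also preserves every measurable cardinal, and Lemma 9 uses the surviving measures. Is Weak UA consistent with the full form of Magidor's identity crisis, in which the least strongly compact cardinal is the least measurable cardinal?
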